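\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

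\begin{document}

\title[A Short Proof of CLTs for Persistent Betti Numbers]
{A Short Proof of the Central Limit Theorems for Persistent Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tada recently proved central limit theorems for the persistent Betti numbers of
admissible chain complexes over Poisson and Gibbs point processes. We give a short proof
of both theorems in their full generality. A persistent Betti number is the difference
of the ranks of two block matrices, and under Tada's hypotheses the add one cost of each
rank is eventually a nonincreasing integer that is bounded below. These two facts
replace the filtered colimits, the long exact sequences, and the induction on degree in
the original proof, and they give stabilization and the moment bound together. An
appendix derives the Poisson theorem with no probabilistic input beyond the Poincar\'e
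inequality and the classical central limit theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Persistent Betti numbers \cite{ELZ02} count the homology classes that survive from one
scale to another. For complexes built on a Poisson process, asymptotic normality was
proved for Betti numbers by Yogeshwaran, Subag, and Adler \cite{YSA17} and for persistent
Betti numbers by Hiraoka, Shirai, and Trinh \cite{HST18}. Multivariate and Gibbs versions
appear in \cite{KP25} and \cite{HOS25}. These works concern simplicial filtrations, where
inserting a point only adds simplices. Tada \cite{Tad26} removed this restriction by
placing hypotheses on the kernel and cokernel of the chain map induced by the insertion.
The resulting theorems cover, for instance, magnitude homology of random geometric
graphs \cite[Section~6]{Tad26}.

The purpose of this paper is to give a short proof of Tada's theorems.

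We use the setting of \cite{Tad26}. Write $\cF(P)$ for the poset of finite subsets of
$P\subseteq\RR^d$. Given a functor
\[
\cA\colon\cF(\RR^d)\longrightarrow\Fun\bigl(\RR,\Ch(\vect_k)\bigr),
\]
an integer $q$, and real numbers $r\le s$, put
\[
\beta_q^{r,s}(\cA)(F):=\rank\bigl(H_q(\cA(F)(r))\to H_q(\cA(F)(s))\bigr).
\]
The inclusion $F\subseteq F^+:=F\cup\{0\}$ induces, at parameter $t$ and in degree $j$,
the \emph{add one map}
\[
u^+_{F,t,j}\colon\cA(F)(t)_j\longrightarrow\cA(F^+)(t)_j .
\]
The functor $\cA$ is called \emph{admissible at $t$} when three conditions hold.
\begin{enumerate}
\item $\cA(F+x)\cong\cA(F)$ for all $F\in\cF(\RR^d)$ and $x\in\RR^d$.
\item For each $j$ and each locally finite $P\subseteq\RR^d$, the diagrams
$F\mapsto\Ker u^+_{F,t,j}$ and $F\mapsto\Coker u^+_{F,t,j}$ on $\cF(P)$ stabilize, that
is, their structure maps are isomorphisms from some index on.
\item For each $j$ there are $c,R\ge0$ and $m\in\NN$ such that, for all $F\in\cF(\RR^d)$,
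\[
\dim\Ker u^+_{F,t,j}+\dim\Coker u^+_{F,t,j}\le c\bigl(1+\#(F\cap B_0(R))\bigr)^m .
\]
\end{enumerate}
A functor that is admissible at $t$ in the sense of \cite[Definition~4.3]{Tad26} has
these properties.

The observation windows are Borel sets $W_n\subseteq\RR^d$, $n\ge1$, such that
\begin{enumerate}
\item[(A1)] $|W_n|=n$;
\item[(A2)] $W_n$ \emph{tends to} $\RR^d$: every point lies in $W_n$ for all large $n$;
\item[(A3)] $|\{x:\dist(x,\partial W_n)\le a\}|=o(n)$ for every $a>0$;
\item[(A4)] $\operatorname{diam}W_n\le\gamma n^\gamma$ for some constant $\gamma>0$.
\end{enumerate}
The basic example is $W_n=[-n^{1/d}/2,n^{1/d}/2)^d$.

\begin{theorem}[{\cite[Theorems~1.1 and~5.3]{Tad26}}]\label{thm:poisson}
Let $\cA$ be admissible at $r$ and $s$, and suppose that $h:=\beta_q^{r,s}(\cA)$ is
measurable. Let $\cP$ be a Poisson process of unit intensity on $\RR^d$, and let $(W_n)$
satisfy \textup{(A1)--(A4)}. Then, for some $\sigma^2\in[0,\infty)$, as $n\to\infty$,
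\begin{equation}\label{eq:poisson}
\frac{\Var h(\cP_{W_n})}{n}\to\sigma^2
\qquad\text{and}\qquad
\frac{h(\cP_{W_n})-\EE h(\cP_{W_n})}{\sqrt n}\xrightarrow{d}\cN(0,\sigma^2).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.2 and~5.4]{Tad26}}]\label{thm:gibbs}
Let $h$ be as in Theorem~\ref{thm:poisson}. Let $\cX$ be an infinite-volume Gibbs point
process satisfying condition \textup{(G)} of Section~\ref{sec:prob}, and put
$Q_n:=[-n/2,n/2]^d$. Then, for some $\sigma^2\in[0,\infty)$, as $n\to\infty$,
\begin{equation}\label{eq:gibbs}
\frac{\Var h(\cX_{Q_n})}{n^d}\to\sigma^2
\qquad\text{and}\qquad
\frac{h(\cX_{Q_n})-\EE h(\cX_{Q_n})}{n^{d/2}}\xrightarrow{d}\cN(0,\sigma^2).
\end{equation}
\end{theorem}

As in \cite{Tad26}, the task is to show that $h(F^+)-h(F)$ stabilizes and has a local
bound. The general limit theorems of \cite{PY01} and \cite{HOS25}, which involve no
topology, then apply. Our argument differs from the original one in the following ways.
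\begin{itemize}
\item In \cite[Sections~2 and~3]{Tad26}, connecting homomorphisms are compared with their
filtered colimits. This stabilizes differences of Betti numbers for injective, surjective,
and then arbitrary chain maps. Persistent Betti numbers are reached through the homology
of mapping cones and an induction on $q$. We eliminate homology at the first step
(Lemma~\ref{lem:two}) and then study a single square of linear maps
(Lemma~\ref{lem:square}). Both lemmas come from the rank--nullity theorem.
\item The local bound takes a second argument with long exact sequences in
\cite[Section~4.2.2]{Tad26}. Here it comes from the identity that gives stabilization.
\item Only two kernels and two cokernels enter the proof; see \eqref{eq:four}. Since there
is no induction on $q$, the complexes need not vanish in negative degrees.
\end{itemize}

Both lemmas have precedents. Lemma~\ref{lem:two} is an instance of a classical formula for
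the rank of a block matrix \cite[Theorem~19]{MS74}, and its matrix $T^1$ is, up to sign, a
differential of the mapping cone. For simplicial filtrations, related descriptions of
persistence by ranks or nullities are used in \cite{CEM06,HK26}. Obtaining stabilization
from bounded monotone integers is the method of \cite[Lemma~5.3]{HST18} for inclusions of
simplicial complexes. Part~(1) of Lemma~\ref{lem:square} is \cite[Lemma~4.7]{Tad26}, and
part~(2) is a numerical form of \cite[Lemma~A.1(1)]{Tad26}, which serves there to
construct new admissible functors. Our contribution is to notice that this elementary
statement, applied to the two block matrices, already yields the main theorems. We prove
both lemmas in full and use no result of \cite{Tad26}.

Appendix~\ref{app} is optional. Following Trinh \cite{Tri19}, it replaces the appeal to
\cite{PY01} by a direct argument, which also shows that for bounded windows (A2) and (A4)
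can be omitted.

\medskip
\noindent\textbf{Notation.}
We fix a field $k$. The category of finite-dimensional $k$-vector spaces is $\vect_k$, and
that of $\ZZ$-graded chain complexes of such spaces is $\Ch(\vect_k)$. Cycles and
boundaries are denoted by $Z_q$ and $B_q$. We write $B_x(R)$ for the closed ball with
center $x$ and radius $R$, $|A|$ for Lebesgue measure, $\#F$ for cardinality, and $P_A$ for
$P\cap A$. Measurability on spaces of point configurations refers to the $\sigma$-algebra
generated by the counts in bounded Borel sets.

\section{Algebraic preliminaries}

The rank of a map on homology can be read off from the chain groups.

\begin{lemma}\label{lem:two}
Let $f\colon C\to E$ be a morphism in $\Ch(\vect_k)$. For $\varepsilon\in\{0,1\}$, define
\[
T^\varepsilon\colon C_q\oplus E_{q+1}\to C_{q-1}\oplus E_q,
\qquad
T^\varepsilon(x,y):=(\partial x,\ \varepsilon f(x)+\partial y).
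\]
Then $\rank H_q(f)=\rank T^1-\rank T^0$.
\end{lemma}

\begin{proof}
Projection to the first summand maps $\Image T^\varepsilon$ onto $B_{q-1}(C)$, with kernel
$0\oplus\bigl(\varepsilon f(Z_q(C))+B_q(E)\bigr)$. Hence $\rank T^1-\rank T^0$ is the
dimension of $\bigl(f(Z_q(C))+B_q(E)\bigr)/B_q(E)$, which is the image of $H_q(f)$.
\end{proof}

\section{Stabilization of rank differences}

Let $\cI$ be a nonempty poset in which any two elements have an upper bound, such as
$\cF(P)$. A diagram $U\colon\cI\to\vect_k$ \emph{stabilizes} if, for some $F_0$, the map
$U_F\to U_G$ is an isomorphism whenever $F_0\le F\le G$. A function on $\cI$ is
\emph{eventually constant} if it is constant on some set $\{F:F\ge F_0\}$. Sums and
differences of eventually constant functions are eventually constant.

\begin{lemma}\label{lem:square}
Consider a commutative square in $\Fun(\cI,\vect_k)$,
\[
\begin{CD}
U @>{u}>> U'\\
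@V{T}VV @VV{T'}V\\
V @>{v}>> V',
\end{CD}
\]
and put $\delta(F):=\rank T'_F-\rank T_F$.
\begin{enumerate}
\item For every $F$, we have $-\dim\Ker v_F\le\delta(F)\le\dim\Coker u_F$.
\item If $\Coker u$ and $\Ker v$ stabilize, then $\delta$ is eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a quotient diagram of $\Coker u$ and a subdiagram of $\Ker v$ by
\[
M:=U'/(\Image u+\Ker T'),\qquad N:=\Image T\cap\Ker v .
\]
The map $T'$ identifies $M$ with $\Image T'/\Image(T'u)$, and $N$ is the kernel of the
surjection $v\colon\Image T\to\Image(vT)$. Since $T'u=vT$, it follows that
\[
\delta(F)=\dim M_F-\dim N_F .
\]
This proves (1).

For (2), choose $F_0$ beyond which the structure maps of $\Coker u$ and $\Ker v$ are
isomorphisms. For $F_0\le F\le G$, the induced map of quotients $M_F\to M_G$ is
surjective, and the induced map of subspaces $N_F\to N_G$ is injective. Thus
$\delta(G)\le\delta(F)$. By (1), the integers $\delta(F)$ with $F\ge F_0$ are at least
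$-\dim\Ker v_{F_0}$, so their minimum is attained at some $F_1\ge F_0$. Then
$\delta(F)=\delta(F_1)$ for all $F\ge F_1$.
\end{proof}

\section{Stabilization and bounds for persistent Betti numbers}

The \emph{add one cost} of a functional $h\colon\cF(\RR^d)\to\RR$ at $x$ is
$D_xh(F):=h(F\cup\{x\})-h(F)$.

\begin{proposition}\label{prop:key}
If $\cA$ is admissible at $r$ and $s$, then $h=\beta_q^{r,s}(\cA)$ has the following
properties.
\begin{enumerate}
\item[\textup{(T)}] $h(F+x)=h(F)$, and hence $D_xh(F)=D_0h(F-x)$, for all $F$ and $x$.
\item[\textup{(S)}] For every locally finite $P$, the function $D_0h$ is eventually
constant on $\cF(P)$.
\item[\textup{(B)}] There are $c,R\ge0$ and $m\in\NN$ with
$|D_0h(F)|\le c(1+\#(F\cap B_0(R)))^m$ for all $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (1) of admissibility gives (T). Applying Lemma~\ref{lem:two} to
$\cA(F)(r)\to\cA(F)(s)$, we get $h(F)=\rank T^1_F-\rank T^0_F$, where both maps
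$T^\varepsilon_F$ go from
\[
U_F:=\cA(F)(r)_q\oplus\cA(F)(s)_{q+1}
\qquad\text{to}\qquad
V_F:=\cA(F)(r)_{q-1}\oplus\cA(F)(s)_q .
\]
They are natural in $F$ because $\cA$ is a functor. For each $\varepsilon$, the inclusions
$F\subseteq F^+$ therefore give a square as in Lemma~\ref{lem:square}, with
$T_F=T^\varepsilon_F$ and $T'_F=T^\varepsilon_{F^+}$. If $\delta^\varepsilon$ denotes its
rank difference, then $D_0h=\delta^1-\delta^0$. The two squares have the same horizontal
maps, and
\begin{equation}\label{eq:four}
\Coker u_F=\Coker u^+_{F,r,q}\oplus\Coker u^+_{F,s,q+1},
\qquad
\Ker v_F=\Ker u^+_{F,r,q-1}\oplus\Ker u^+_{F,s,q}.
\end{equation}
These diagrams stabilize on $\cF(P)$ by condition (2), so Lemma~\ref{lem:square}(2) gives
(S). By Lemma~\ref{lem:square}(1), both $\delta^0(F)$ and $\delta^1(F)$ lie in the interval
$[-\dim\Ker v_F,\dim\Coker u_F]$. Hence $|D_0h(F)|\le\dim\Ker v_F+\dim\Coker u_F$, and
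condition (3) gives (B).
\end{proof}

\section{Central limit theorems}

\subsection{Probabilistic preliminaries}\label{sec:prob}

We state the two general limit theorems on which \cite{Tad26} also relies. In both,
$h\colon\cF(\RR^d)\to\RR$ is any measurable functional satisfying (T).

\begin{lemma}[{Penrose and Yukich \cite[Theorem~3.1]{PY01}}]\label{lem:PY}
Let $(W_n)$ satisfy \textup{(A1)--(A4)}, and let $\cW$ be the family of all translates of
the sets $W_n$. Suppose that
\begin{enumerate}
\item[\textup{(a)}] there is a random variable $\Delta$ such that
$D_0h(\cP_{A_n})\to\Delta$ almost surely for every sequence $A_n\in\cW$ tending to $\RR^d$;
\item[\textup{(b)}] $\sup\{\EE|D_0h(\cP_A)|^4:0\in A\in\cW\}<\infty$.
\end{enumerate}
Then \eqref{eq:poisson} holds for some $\sigma^2\in[0,\infty)$.
\end{lemma}

Gibbs processes are understood as in \cite[Section~2.1]{HOS25}. An infinite-volume Gibbs
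process $\cX$ with Papangelou conditional intensity $\kappa$ is defined by the
Georgii--Nguyen--Zessin equation
\begin{equation}\label{eq:GNZ}
\EE\sum_{x\in\cX}g(x,\cX)=\int_{\RR^d}\EE\bigl[g(x,\cX\cup\{x\})\,\kappa(x,\cX)\bigr]\,dx
\qquad(g\ge0\text{ measurable}).
\end{equation}
Let $r_c(\alpha_0)$ be the critical diameter for percolation of equal balls centered at a
Poisson process of intensity $\alpha_0>0$. The assumption on $\cX$ is the following.
\begin{enumerate}
\item[(G)] $\kappa$ is translation invariant, $0\le\kappa\le\alpha_0$, and
$\kappa(x,P)=\kappa(x,P\cap B_x(r_0))$ for some fixed $r_0<r_c(\alpha_0)$.
\end{enumerate}
We use the notation $Q_l=[-l/2,l/2]^d$ for all real $l\ge0$.

\begin{lemma}[{Hirsch, Otto, and Svane \cite[Theorem~3]{HOS25}}]\label{lem:HOS}
Let $\cX$ satisfy \textup{(G)}. Suppose that
\begin{enumerate}
\item[\textup{(a)}] almost surely, $h(\cX_{A_n})-h(\cX_{A_n}\setminus Q_l)$ converges for
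every $l\ge0$ and every sequence $A_n=z_n+Q_{m_n}$, with $z_n\in\ZZ^d$ and $m_n\in\NN$,
tending to $\RR^d$;
\item[\textup{(b)}] there are $c',p>0$ such that
$\EE|h(\cX_{Q_n})-h(\cX_{Q_n}\setminus(z+Q_l))|^5\le c'l^p$ for all integers $n,l\ge1$ and
all $z\in\ZZ^d$.
\end{enumerate}
Then \eqref{eq:gibbs} holds for some $\sigma^2\in[0,\infty)$.
\end{lemma}

\subsection{Proofs of the main theorems}

By Proposition~\ref{prop:key}, the functional $h=\beta_q^{r,s}(\cA)$ satisfies (T), (S),
and (B).

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
We check the hypotheses of Lemma~\ref{lem:PY}. Let $\Delta$ be the eventual value of
$D_0h$ on $\cF(\cP)$. It is a random variable, since it equals
$\lim_jD_0h(\cP_{B_0(j)})$. A sequence $A_n\in\cW$ tending to $\RR^d$ eventually contains
any given finite set, so $D_0h(\cP_{A_n})=\Delta$ for large $n$. This is (a). Hypothesis
(b) follows from (B), because $\#\cP_{B_0(R)}$ has finite moments of every order.
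\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
We check the hypotheses of Lemma~\ref{lem:HOS}. Let $x_1,\dots,x_N$ be the points of $\cX$
in $z+Q_l$. Deleting them one at a time gives, for $F\in\cF(\cX)$,
\begin{equation}\label{eq:telescope}
h(F)-h\bigl(F\setminus(z+Q_l)\bigr)
=\sum_{i:\,x_i\in F}D_{x_i}h\bigl(F\setminus\{x_1,\dots,x_i\}\bigr).
\end{equation}
By (T), and by (S) for the locally finite sets $(\cX\setminus\{x_1,\dots,x_i\})-x_i$, the
right-hand side is eventually constant on $\cF(\cX)$. Taking $z=0$ gives (a).

By (T) and (B), the absolute value of \eqref{eq:telescope} is at most $c(1+Y)^{m+1}$,
where $Y:=\#\cX_{z+Q_{l+2R}}$. Equation~\eqref{eq:GNZ} and $\kappa\le\alpha_0$ give
$\EE Y^{j+1}\le\alpha_0(l+2R)^d\,\EE(1+Y)^j$ for $j\ge0$. By induction,
$\EE Y^j=O(l^{dj})$ for each $j$, uniformly in $z$ and $l\ge1$. Thus (b) holds with
$p=5d(m+1)$.
\end{proof}

\appendix

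\section{A direct argument for Poisson processes}\label{app}

The next proposition can take the place of Lemma~\ref{lem:PY}. Its proof is Trinh's
argument for cubes \cite[Section~3.1]{Tri19}, written for general windows. Besides the
central limit theorem for i.i.d.\ sums, it uses the Poincar\'e inequality
\cite[Theorem~18.7]{LP17}: if $W$ is a bounded Borel set and $g$ is a measurable
functional with $\EE g(\cP_W)^2<\infty$, then
\begin{equation}\label{eq:poincare}
\Var g(\cP_W)\le\int_W\EE|D_xg(\cP_W)|^2\,dx .
\end{equation}

\begin{proposition}
Let $h$ be a measurable functional satisfying \textup{(T)}, \textup{(S)}, and
\textup{(B)}. Let $W_n$ be bounded Borel sets satisfying \textup{(A1)} and \textup{(A3)}.
Then \eqref{eq:poisson} holds, with $\sigma^2\in[0,\infty)$ independent of $(W_n)$.
\end{proposition}

\begin{proof}
By (T) and (B), $|h(F)-h(\emptyset)|\le c(1+\#F)^{m+1}$, so all the variables below are
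square integrable. For $t\ge0$, put
\[
\eta(t):=\sup_{A,A'}\EE|D_0h(\cP_A)-D_0h(\cP_{A'})|^2,
\]
where $A$ and $A'$ range over the bounded Borel sets containing $\{x:\|x\|<t\}$. This
function is nonincreasing, and it is bounded by (B). Along any sequence of such pairs with
$t\to\infty$, the integrand is almost surely eventually zero by (S), and it is dominated
by (B). Hence $\eta(t)\to0$.

Fix $L>0$ and tile $\RR^d$ by the cubes $L(z+[0,1)^d)$, $z\in\ZZ^d$. Let $K_1,\dots,K_N$
be the tiles contained in $W_n$, and let $K_0$ be the rest of $W_n$. Every point of $K_0$
is within $L\sqrt d$ of $\partial W_n$, so $|K_0|=o(n)$ and $NL^d/n\to1$. Set
\[
S_n:=\frac{h(\cP_{W_n})-\EE h(\cP_{W_n})}{\sqrt n},
\qquad
S_{n,L}:=\sum_{i=1}^N\frac{h(\cP_{K_i})-\EE h(\cP_{K_i})}{\sqrt n}.
\]
The variables $h(\cP_{K_i})$, $i\ge1$, are i.i.d. With
$\sigma_L^2:=L^{-d}\Var h(\cP_{[0,L)^d})$, we therefore have $\|S_{n,L}\|_2\to\sigma_L$
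and $S_{n,L}\xrightarrow{d}\cN(0,\sigma_L^2)$ as $n\to\infty$.

Apply \eqref{eq:poincare} on $W_n$ to $g(F):=h(F)-\sum_{i=1}^Nh(F\cap K_i)$. For
$x\in K_i$ with $i\ge1$,
\[
D_xg(\cP_{W_n})=D_xh(\cP_{W_n})-D_xh(\cP_{K_i}).
\]
By (T) and stationarity, its second moment is at most $\eta(\dist(x,\partial K_i))$. For
$x\in K_0$ we have $D_xg=D_xh$, and the second moment is uniformly bounded by (B). Hence
\[
\limsup_{n\to\infty}\|S_n-S_{n,L}\|_2\le
e_L:=\Bigl(\int_{[0,1]^d}\eta\bigl(L\dist(y,\partial[0,1]^d)\bigr)\,dy\Bigr)^{1/2},
\]
and $e_L\to0$ as $L\to\infty$ by bounded convergence.

For every $L$, the upper and lower limits of $\|S_n\|_2$ are thus within $e_L$ of
$\sigma_L$. So $\|S_n\|_2$ converges to a finite limit $\sigma$, and $\sigma_L\to\sigma$.
In particular, $\sigma$ does not depend on $(W_n)$. Finally, for $\theta\in\RR$,
\[
\limsup_{n\to\infty}\bigl|\EE e^{\mathrm i\theta S_n}-e^{-\theta^2\sigma_L^2/2}\bigr|
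\le|\theta|\,e_L .
\]
Letting $L\to\infty$ shows that $S_n\xrightarrow{d}\cN(0,\sigma^2)$.
\end{proof}

\end{document}
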